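\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ahyp}{\operatorname{rank}_{a\text{-}hyp}}

\title{Compact Clifford-Klein forms and simple factors of a-hyperbolic rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

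\begin{document}

\maketitle

\begin{abstract}
Kobayashi conjectured that a homogeneous space $G/H$ of reductive type has a compact Clifford-Klein form only if it has a standard one. We prove this for every semisimple group $G$ whose non-compact simple factors have a-hyperbolic rank one, with no restriction on the number of factors or on the embedding of $H$. These factors are the groups of real rank one, the groups $SL(3,\mathbb{K})$ for $\mathbb{K}=\R,\mathbb{C},\mathbb{H}$, and $E_6^{\mathrm{IV}}$. For such $G$ we also show that, up to finite groups, every cocompact discontinuous group is the graph of a homomorphism defined on a uniform lattice of a normal subgroup. The first result comes from an obstruction valid for all semisimple $G$: the unit sphere of $\h\cap\p$ must be a homotopy retract of its $K$-orbit. This refines the stable form of the obstruction of Kassel, Morita and Tholozan. The spaces which we exclude remain without compact forms after multiplication by any other homogeneous space of reductive type.
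\end{abstract}

\section{Introduction}

Throughout this article $G$ is a connected semisimple real linear Lie group and $G/H$ is a homogeneous space of reductive type. A compact Clifford-Klein form of $G/H$ is a quotient $\Gamma\backslash G/H$ by a discrete subgroup $\Gamma\subset G$ which acts properly and cocompactly. It is called standard if $\Gamma$ lies in a reductive subgroup acting properly on $G/H$. The central conjecture of the subject, due to Kobayashi, says that $G/H$ has a compact Clifford-Klein form only if it has a standard one (see the survey \cite{ky}).

Many obstructions to compact forms are known. Among them are those of Kobayashi \cite{kob1,kob2}, Benoist and Labourie \cite{benl}, Benoist \cite{ben}, Morita \cite{mor} and Tholozan \cite{tho}. Boche\'nski and Tralle \cite{bt} introduced the a-hyperbolic rank and used it to show that simple groups of a-hyperbolic rank one, such as $E_6^{\mathrm{IV}}$, give no compact forms when $H$ is non-compact and proper. More recently, Kassel and Tholozan proved that cocompact proper actions are sharp \cite{kt}. Kassel, Morita and Tholozan found a homotopical obstruction which excludes many classical spaces \cite{kmt}.

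The problem for a semisimple group does not formally reduce to the problem for its simple factors. The subgroup $H$ can sit diagonally in several factors, by a different embedding in each, and $\Gamma$ can have dense projections. The difference of the real ranks of $G$ and $H$ is then arbitrarily large, and so is the difference of the a-hyperbolic ranks. Our aim is to solve the existence problem when the non-compact simple factors of $G$ have a-hyperbolic rank one. The main result is Theorem \ref{main}. It says that a compact form exists exactly when $H$ has compact center and each non-compact simple factor of $H$ projects onto a simple factor of $G$. In that case a normal subgroup of $G$ provides standard forms.

We also determine the shape of the discontinuous groups. By Theorem \ref{graph}, up to finite groups each of them is the graph of a homomorphism from a uniform lattice of a normal subgroup of $G$ to the complementary normal subgroup. This was known for the group manifolds $(L\times L)/\mathrm{diag}(L)$. The case $L=PSL(2,\R)$ is due to Kulkarni and Raymond \cite{kr}, the case of real rank one to Kobayashi \cite{kob3} and Kassel \cite{kas}, and type $A_2$ is treated in \cite{kt}. In all these spaces the a-hyperbolic ranks of $G$ and $H$ differ by one.

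There are two tools. The first is a necessary condition for the existence of compact forms which holds for every $G$ (Theorem \ref{retract}). It is close in spirit to \cite{kmt}, and we compare the two in Remark \ref{compare} and Example \ref{ex1}. The second is a separation argument for Benoist's limit cone \cite{ben2}, which replaces the connectedness argument of \cite{kas}.

We do not prove Kobayashi's conjecture in general. In particular, we say nothing new about the pseudo-Riemannian space forms, for which we refer to \cite{kmt,lr}.

\section{Compact forms and a-hyperbolic rank one}

Fix a Cartan involution $\theta$ of $\g$ which preserves $\h$. Let $\g=\kk+\p$ be the Cartan decomposition and $K\subset G$ the corresponding maximal compact subgroup. We give $\p$ the norm defined by the Killing form. The subgroup $H$ is closed and has finitely many components. Passing to its identity component affects neither properness nor cocompactness, so we assume that $H$ is connected. Then $H=(H\cap K)\exp(\h\cap\p)$. For a $\theta$-stable subalgebra $\fl$ we put
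$$d(\fl)=\dim(\fl\cap\p).$$
Let $\g_1,\dots,\g_r$ be the non-compact simple ideals of $\g$ and let $\pi_i:\g\to\g_i$ be the projections. They commute with $\theta$. The {\it support} of a subalgebra $\fl$ is the set of $i$ such that $\pi_i(\fl)\neq0$. In this section cohomology has coefficients in $\mathbb{Z}/2$.

\subsection{Lie algebras of a-hyperbolic rank one}

Choose a maximal abelian subspace $\aaa\subset\p$ and a closed Weyl chamber $\aaa^+$. Let $W$ be the restricted Weyl group, $w_0$ its longest element and $\iota=-w_0$. Denote by $\bb^+$ the cone of fixed points of $\iota$ in $\aaa^+$. An element $Z\in\p$ is {\it antipodal} if $-Z\in\Ad(K)Z$. This happens if and only if $\Ad(K)Z$ meets $\bb^+$.

\begin{definition}[\cite{bt}]
The a-hyperbolic rank of $\g$ is $\ahyp\g=\dim\bb^+$.
\end{definition}

This is the number of $\iota$-orbits of simple restricted roots. It is additive over ideals, and it is positive if $\g$ is non-compact. It equals one for the simple algebras of real rank one and for those with restricted root system $A_2$, and for no other simple algebra. The algebras of type $A_2$ are
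$$\mathfrak{sl}(3,\R),\quad \mathfrak{sl}(3,\mathbb{C}),\quad \mathfrak{sl}(3,\mathbb{H}),\quad \mathfrak{e}_6^{\mathrm{IV}}.$$
Their restricted roots have multiplicity $m=1,2,4,8$ respectively, and $d(\g)=3m+2$.

The next lemma is a special case of the monotonicity of the a-hyperbolic rank \cite{bt}.

\begin{lemma}\label{small}
Let $\g$ be simple with $\ahyp\g=1$, and let $\fl$ be a $\theta$-stable semisimple subalgebra. Then $\fl$ has at most one non-compact simple ideal, and such an ideal has a-hyperbolic rank one. If $d(\fl)=d(\g)$, then $\fl=\g$.
\end{lemma}

\begin{proof}
We may assume that $\aaa$ contains the cone $\bb^+_{\fl}$ of $\fl$. The elements of $\bb^+_{\fl}$ are antipodal. Hence this convex cone lies in $W\bb^+$, which is a finite union of rays, and $\ahyp\fl\le1$. The last claim holds because $\p$ generates $\g$.
\end{proof}

We need the cohomology of the $K$-orbits in $\p$. In real rank one the non-zero orbits are spheres of dimension $d(\g)-1$. In type $A_2$ the space $\p$ consists of the traceless Hermitian $3\times3$ matrices over the division algebra $\mathbb{K}$ of dimension $m$. A regular orbit $F$ is the manifold of ordered triples of mutually orthogonal points of the projective plane $\mathbb{K}P^2$. The orbits through the two walls of $\aaa^+$ are copies $P$ and $P'$ of this plane. The natural maps $F\to P$ and $F\to P'$ send a triple to its first and to its third point. Non-zero antipodal elements are regular.

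\begin{lemma}\label{flag}
In type $A_2$ the following holds.
\begin{enumerate}
\item The algebra $H^*(F)$ is generated by $H^m(F)$.
\item Every non-zero element of $H^m(F)$ has non-zero square.
\item The algebras $H^*(P)$ and $H^*(P')$ embed in $H^*(F)$, and their intersection is $H^0(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^*(\mathbb{K}P^2)=(\mathbb{Z}/2)[u]/(u^3)$ with $\deg u=m$. Let $u_1,u_2,u_3$ be the pull-backs of $u$ under the three projections $F\to\mathbb{K}P^2$. A fiber of one projection is an $m$-sphere, and each of the other two projections maps it homeomorphically onto a projective line. By the Leray-Hirsch theorem, for $a\neq b$ the classes
$$1,\ u_a,\ u_b,\ u_a^2,\ u_au_b,\ u_a^2u_b$$
form a basis of $H^*(F)$. This gives the first claim. It also shows that $u_1,u_2,u_3$ are distinct, so they are the three non-zero elements of $H^m(F)$, and that their squares are non-zero. Finally $u_1\neq u_3$ and $u_1^2+u_3^2=u_2^2\neq0$, which gives the third claim.
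\end{proof}

\subsection{A retraction}

In this subsection $G$ is arbitrary and $H$ is non-compact. Put
$$S=\{Z\in\h\cap\p\ |\ \|Z\|=1\},\qquad \Sigma=\Ad(K)S\subset\p .$$

\begin{theorem}\label{retract}
If $G/H$ has a compact Clifford-Klein form, then there is a continuous map $f:\Sigma\to S$ whose restriction to $S$ is homotopic to the identity.
\end{theorem}

\begin{proof}
Let $\Gamma$ act properly and cocompactly on $G/H$. It is finitely generated, so by Selberg's lemma we may assume that it is torsion-free. Then $G/\Gamma\to H\backslash G/\Gamma$ is a principal $H$-bundle over a compact manifold. The symmetric space $Y=H/(H\cap K)$ is contractible, so the associated bundle with fiber $Y$ has a section. In other words, there is a continuous map $s:G\to Y$ such that
$$s(hg\gamma)=h\cdot s(g)\qquad (h\in H,\ g\in G,\ \gamma\in\Gamma).$$

Let $o$ be the base point of $Y$. Write $G=HC_0\Gamma$ with $C_0$ compact. If $c\in C_0$ and $s(hc\gamma)=o$, then $h^{-1}o\in s(C_0)$, so $h$ lies in a fixed compact set. Hence $s^{-1}(o)\subset C\Gamma$ for some compact $C\subset G$. By properness, $C^{-1}KHK$ contains only finitely many elements of $\Gamma$. It follows that $s^{-1}(o)\cap KHK$ is bounded.

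For $Z\in\Sigma$ the element $\exp(tZ)$ lies in $KHK$, and it leaves every compact set as $t\to\infty$, uniformly in $Z$. Fix $t>\mathrm{dist}(o,s(e))$ so large that $s(\exp tZ)\neq o$ for all $Z\in\Sigma$. Let $q:Y\setminus\{o\}\to S$ be the radial projection, given by $q(\exp(Z)o)=Z/\|Z\|$. Define
$$f(Z)=q\big(s(\exp tZ)\big).$$
For $Z\in S$ we have $s(\exp tZ)=\exp(tZ)s(e)$. Let $y_u$, $0\le u\le1$, be the geodesic from $s(e)$ to $o$. The point $\exp(-tZ)o$ is at distance $t$ from $o$, so it differs from every $y_u$. Therefore $(Z,u)\mapsto q(\exp(tZ)y_u)$ is a homotopy from $f|_S$ to the identity.
\end{proof}

\begin{remark}\label{compare}
The composition $K\times_{H\cap K}S\to\Sigma\to S$ is a fiber-homotopy trivialization of the sphere bundle of $K\times_{H\cap K}(\h\cap\p)$. This vector bundle is stably inverse to the normal bundle of $K/(H\cap K)$ in $G/H$. Thus Theorem \ref{retract} contains the stable form of the main theorem of \cite{kmt}. The additional information is that the trivialization descends to $\Sigma$. If $H$ is semisimple of real rank one, then $\Sigma$ is a real flag manifold of $G$.
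\end{remark}

The following consequence passes to direct factors.

\begin{lemma}\label{class}
Assume that $G/H$ has a compact Clifford-Klein form. Let $\g=\g'\oplus\g''$ be a sum of ideals such that $\h\cap\p=V'\oplus V''$, where $V'\subset\g'$, $V''\subset\g''$ and $\dim V'=n+1\geq2$. Let $S'$ be the unit sphere of $V'$ and $\Sigma'=\Ad(K)S'$. Then there is a class $x\in H^n(\Sigma')$ with $x|_{S'}\neq0$ and $x^2=0$.
\end{lemma}

\begin{proof}
Let $S''$ be the unit sphere of $V''$, which may be empty. The group $\Ad(K)$ is the product of its restrictions to $\g'$ and $\g''$. Hence we have inclusions of joins
$$S=S'*S''\subset\Sigma'*S''\subset\Sigma .$$
Pull the fundamental class of $S$ back to $\Sigma'*S''$ by the map $f$ of Theorem \ref{retract}. The resulting class is non-zero on $S$, and all Steenrod squares of positive degree vanish on it. The join with $S''$ is the $(\dim V'')$-fold suspension, and Steenrod squares commute with suspension. The corresponding class $x\in H^n(\Sigma')$ is therefore non-zero on $S'$ and satisfies $x^2=Sq^nx=0$.
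\end{proof}

\subsection{Main result}

The center of $H$ is taken care of by the following known result.

\begin{theorem}[Corollary 1 in \cite{benl}]\label{center}
If $G/H$ has a compact Clifford-Klein form, then the center of $\h$ is contained in $\kk$.
\end{theorem}

For the simple ideals of $\h$ we have the next theorem, in which $G$ is still arbitrary.

\begin{theorem}\label{ideal}
Assume that $G/H$ has a compact Clifford-Klein form. Let $\h_1$ be a non-compact simple ideal of $\h$ such that $\ahyp\g_i=1$ for all $i$ in the support of $\h_1$. Then $\pi_i(\h_1)=\g_i$ for some $i$.
\end{theorem}

\begin{proof}
In this proof $i$ runs over the support of $\h_1$, so each $\pi_i$ is injective on $\h_1$. Put $\g'=\bigoplus_i\g_i$ and let $\g''$ be the complementary ideal. By Lemma \ref{small}, the other non-compact simple ideals of $\h$ lie in $\g''$. By Theorem \ref{center}, the center of $\h$ contributes nothing to $\h\cap\p$. Hence Lemma \ref{class} applies with $V'=\h_1\cap\p$ and $n=d(\h_1)-1$. Let $x\in H^n(\Sigma')$ be the class which it provides. By Lemma \ref{small} we have $\ahyp\h_1=1$, so there are two cases.

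\noindent\textbf{Case 1.} The real rank of $\h_1$ is one. Take $Z\in S'$. The group $H\cap K$ is transitive on $S'$. Hence $Z$ is antipodal, and
$$\Sigma'=\Ad(K)Z=\prod_iF_i,\qquad F_i=\Ad(K)\pi_i(Z).$$
Each $\pi_i(Z)$ is non-zero and antipodal. So $F_i$ is a sphere of dimension $d(\g_i)-1$ if $\g_i$ has real rank one, and it is the manifold $F$ of Lemma \ref{flag} otherwise.

Let $x_i\in H^n(F_i)$ be the restriction of $x$ to a slice $F_i$ of the product. Then $x_i^2=0$. By the K\"unneth formula, $x-\sum_i\pi_i^*x_i$ is a sum of products of classes of positive degree. Such products vanish on the sphere $S'$. Hence $\pi_i^*x_i$ is non-zero on $S'$ for some $i$. For the same reason, this $x_i$ is not a sum of products of classes of positive degree.

If $\g_i$ were of type $A_2$, the first two parts of Lemma \ref{flag} would give $x_i^2\neq0$. So $F_i$ is a sphere, and its dimension is $n$. Thus $d(\g_i)=d(\h_1)$, and $\pi_i(\h_1)=\g_i$.

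\noindent\textbf{Case 2.} The ideal $\h_1$ is of type $A_2$, with multiplicity $m$. Then $n=3m+1$. Each $\g_i$ has real rank at least two, so it is of type $A_2$ as well. Let $m_i$ be its multiplicity. Suppose that no $\pi_i|_{\h_1}$ is onto. Then $m_i>m$, and so $2m$ divides $m_i$ for all $i$.

Let $\aaa_1$ be a maximal abelian subspace of $\h_1\cap\p$. Then $\pi_i(\aaa_1)$ is a maximal abelian subspace of $\g_i\cap\p$. Since $\pi_i$ maps root spaces into root spaces, it identifies the six roots of $\h_1$ with the six roots of $\g_i$. In particular it maps a closed chamber $\aaa_1^+$ bijectively onto a closed chamber of $\g_i$. Every $K$-orbit in $\Sigma'$ therefore meets the arc $S'\cap\aaa_1^+$ in exactly one point, and $\Sigma'$ is the double mapping cylinder of
$$\mathcal{P}=\prod_iP_i\ \longleftarrow\ \mathcal{F}=\prod_iF_i\ \longrightarrow\ \mathcal{P}'=\prod_iP_i'.$$
Here $F_i,P_i,P_i'$ are the orbits of Lemma \ref{flag} for $\g_i$. Consider the Mayer-Vietoris sequence
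$$H^{3m}(\mathcal{F})\to H^{n}(\Sigma')\to H^{n}(\mathcal{P})\oplus H^{n}(\mathcal{P}')\to H^{n}(\mathcal{F}).$$
The cohomology of $\mathcal{F}$ lives in degrees divisible by $2m$, so the first group is zero. By the third part of Lemma \ref{flag} and the K\"unneth formula, $H^*(\mathcal{P})$ and $H^*(\mathcal{P}')$ embed in $H^*(\mathcal{F})$ and meet only in degree zero. So the last map is injective. We get $H^n(\Sigma')=0$, which contradicts $x\neq0$.
\end{proof}

We can now state the main result. Its hypothesis holds for every $H$ if the non-compact simple factors of $G$ have a-hyperbolic rank one.

\begin{theorem}\label{main}
Assume that for every $i$ with $\ahyp\g_i\geq2$ one has either $\pi_i(\h)\subset\kk$ or $\pi_i(\h)=\g_i$. Then the following conditions are equivalent.
\begin{enumerate}
\item $G/H$ has a compact Clifford-Klein form.
\item The center of $\h$ lies in $\kk$, and every non-compact simple ideal of $\h$ projects onto a simple ideal of $\g$.
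\item A connected normal subgroup of $G$ acts properly and transitively on $G/H$.
\item $G/H$ has a standard compact Clifford-Klein form.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the first condition. The center of $\h$ lies in $\kk$ by Theorem \ref{center}. Let $\h_j$ be a non-compact simple ideal of $\h$. If its support contains an $i$ with $\ahyp\g_i\geq2$, then $\pi_i(\h)=\g_i$. In this case $\pi_i(\h_j)$ is a non-zero ideal of $\g_i$, so it equals $\g_i$. Otherwise Theorem \ref{ideal} applies. This proves the second condition.

Assume the second condition, and choose $i(j)$ with $\pi_{i(j)}(\h_j)=\g_{i(j)}$. The center and the other simple ideals of $\h$ commute with $\h_j$, so $\pi_{i(j)}$ kills them. In particular the indices $i(j)$ are distinct. Let $\fl$ be the ideal complementary to $\bigoplus_j\g_{i(j)}$, and let $L$ be the corresponding connected normal subgroup. Then $\fl+\h=\g$, so $LH=G$. Also $\fl\cap\h\cap\p=0$, so the Cartan decompositions of $L$ and $H$ show that $L\cap H\subset K$. Thus $L$ is transitive on $G/H$ with compact stabilizer.

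The third condition implies the fourth, because the semisimple group $L$ has a torsion-free uniform lattice \cite{bor}. The fourth trivially implies the first.
\end{proof}

\section{Cocompact discontinuous groups}

\subsection{Limit cones and invariant forms}

Let $\mu:G\to\aaa^+$ be the Cartan projection and $\lambda(g)=\lim_n\mu(g^n)/n$ the Jordan projection. The map $\lambda$ is continuous and invariant under conjugation. The set $\mu(H)$ is the closed cone $\aaa^+\cap\Ad(K)(\h\cap\p)$. We will use three known theorems. In the first two, $\Gamma$ is a torsion-free discrete subgroup acting properly and cocompactly on $G/H$, and $d=d(\g)-d(\h)$.

\begin{theorem}[Kassel and Tholozan \cite{kt}]\label{sharp}
There are $c,c'>0$ such that $\mathrm{dist}(\mu(\gamma),\mu(H))\geq c\|\mu(\gamma)\|-c'$ for all $\gamma\in\Gamma$.
\end{theorem}

\begin{theorem}[Kobayashi \cite{kob1}; Tholozan, Theorem 2 in \cite{tho}]\label{volume}
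Let $H$ be connected and semisimple. Then $\Gamma$ has homological dimension $d$, and $H_d(\Gamma;\mathbb{Z})$ is infinite cyclic with a generator $[\Gamma]$. There is a closed $G$-invariant $d$-form $\omega$ on $G/K$ such that $|\int_{[\Gamma]}\omega|$ is the volume of $\Gamma\backslash G/H$.
\end{theorem}

\begin{theorem}[Benoist, Section 4 of \cite{ben2}]\label{cone}
Let $\Lambda$ be a Zariski dense subgroup of a connected real linear reductive group. The smallest closed cone containing the Jordan projections of $\Lambda$ is convex. It is equal to the asymptotic cone of the set of Cartan projections of $\Lambda$.
\end{theorem}

This cone is called the limit cone of $\Lambda$. The next lemma is an elementary instance of the rigidity of characteristic classes of flat bundles.

\begin{lemma}\label{form}
Let $\omega$ be a $K$-invariant alternating $d$-form on $\p$. If $Z\in\p$ commutes with $Y_2,\dots,Y_d\in\p$, then $\omega(Z,Y_2,\dots,Y_d)=0$.
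\end{lemma}

\begin{proof}
Let $(E_a)$ be an orthonormal basis of $\p$ and put $T_a=[Z,E_a]\in\kk$. By invariance,
$$\sum_a\omega([T_a,E_a],Y_2,\dots,Y_d)+\sum_{l=2}^d\sum_a\omega(E_a,Y_2,\dots,[T_a,Y_l],\dots,Y_d)=0.$$
We have $[T_a,Y_l]=-\ad_{Y_l}\ad_ZE_a$. The operator $\ad_{Y_l}\ad_Z$ is symmetric on $\p$, because $[Y_l,Z]=0$. Hence $\sum_aE_a\wedge[T_a,Y_l]=0$, and the double sum vanishes. For $Z'\in\p$ we have
$$\Big\langle\sum_a[T_a,E_a],Z'\Big\rangle=\mathrm{tr}(\ad_{Z'}\ad_Z|_{\p})=\tfrac12\langle Z,Z'\rangle .$$
So the first sum is $\frac12\omega(Z,Y_2,\dots,Y_d)$.
\end{proof}

\subsection{Graphs over uniform lattices}

\begin{theorem}\label{graph}
Assume that $\ahyp\g_i=1$ for all $i$. Let $\Gamma\subset G$ be a discrete subgroup acting properly and cocompactly on $G/H$. Then for every non-compact simple ideal $\h_j$ of $\h$ one can choose an index $i(j)$, with $\pi_{i(j)}(\h_j)=\g_{i(j)}$, so that the following holds. If $N$ is the connected normal subgroup with Lie algebra $\bigoplus_j\g_{i(j)}$, then the projection $\Gamma\to G/N$ has finite kernel and its image is a uniform lattice.
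\end{theorem}

If $G$ has trivial center, then $G=L\times N$ for a normal subgroup $L$. If also $\Gamma$ is torsion-free, the theorem says that
$$\Gamma=\{(\gamma,\rho(\gamma))\ |\ \gamma\in\Gamma_0\}$$
for a uniform lattice $\Gamma_0\subset L$ and a homomorphism $\rho:\Gamma_0\to N$.

\begin{proof}
We have to show that $\Gamma$ acts properly and cocompactly on $G/N$. This is not affected by passing to the adjoint group of $G$, by conjugating $\Gamma$, or by passing to a subgroup of finite index in $\Gamma$. So we assume that $G$ is adjoint, and that $\Gamma$ is torsion-free and lies in the identity component $Q$ of the group of real points of its Zariski closure. By Theorem \ref{center} we may replace $H$ by the product of its non-compact simple factors, which is cocompact in $H$.

\noindent\textbf{Step 1.} We first pass to the semisimplification of $\Gamma$, as is done in \cite{ggkw}. Write $Q=R\ltimes U$, where $U$ is the unipotent radical and $R$ is reductive. After a conjugation, $R$ is $\theta$-stable \cite{mos}. Let $\sigma:\Gamma\to R$ be the projection. Its image is Zariski dense. By \cite{bot}, $Q$ lies in a parabolic subgroup whose unipotent radical contains $U$. The group $R$ lies in a Levi factor of this parabolic subgroup, and a central one-parameter subgroup of that factor contracts $U$. Hence $\sigma$ is a limit of conjugates of the inclusion $\Gamma\subset G$. In particular $\lambda(\sigma(\gamma))=\lambda(\gamma)$ for all $\gamma$.

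Let $\bar R$ be the quotient of $Q$ by its solvable radical. It is a semisimple linear group with Lie algebra $\rr'=[\rr,\rr]$. Let $\bar\Gamma$ be the image of $\Gamma$ in $\bar R$ and let $\Delta$ be the kernel of $\Gamma\to\bar\Gamma$. By Auslander's theorem (Theorem 8.24 in \cite{rag}), the closure of $\bar\Gamma$ has solvable identity component. The Lie algebra of this component is an ideal of $\rr'$, by Zariski density, so it is zero. Thus $\bar\Gamma$ is discrete. The group $\Delta$ is a discrete subgroup of a connected solvable Lie group, so it is polycyclic.

\noindent\textbf{Step 2.} We claim that $H_d(\bar\Gamma;\R)\neq0$. For a homomorphism $\tau:\Gamma\to G$, let $v(\tau)$ be the value on $[\Gamma]$ of the class defined by $\tau$ and by the form $\omega$ of Theorem \ref{volume}. It is a finite sum of integrals of $\omega$ over geodesic simplices with vertices in a $\tau(\Gamma)$-orbit. So it is continuous in $\tau$ and invariant under conjugation. By Step 1 and Theorem \ref{volume}, $v(\sigma)\neq0$.

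Let $\z$ be the intersection of $\p$ with the center of $\rr$. The $R$-orbit of the base point of $G/K$ is totally geodesic. It is a Riemannian product $\bar X\times\z$, where $\bar X$ is the symmetric space of $\bar R$. By Lemma \ref{form}, the restriction of $\omega$ to this orbit is pulled back from an invariant form on $\bar X$. Therefore $v(\sigma)$ is the value of a cohomology class of $\bar\Gamma$ on the image of $[\Gamma]$. The claim follows.

\noindent\textbf{Step 3.} We now choose the indices $i(j)$. Define
$$\ell:\p\to\R^r_{\geq0},\qquad \ell(Z)=(\|\pi_1Z\|,\dots,\|\pi_rZ\|).$$
Each $\g_i$ has a-hyperbolic rank one, so two antipodal elements with the same image under $\ell$ are $K$-conjugate. Let $\fl$ be a $\theta$-stable semisimple subalgebra of $\g$. By Lemma \ref{small}, its non-compact simple ideals have a-hyperbolic rank one and pairwise disjoint supports. Hence $\bb^+_{\fl}$ is spanned by one vector from each of these ideals, and on $\bb^+_{\fl}$ the map $\ell$ is the restriction of an injective linear map.

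In particular, $C_H=\ell(\bb^+_{\h})$ is the convex cone spanned by vectors $c_j\in\R^r_{\geq0}$, one for each $\h_j$. The non-zero coordinates of $c_j$ are indexed by the support of $\h_j$.

Choose a closed Weyl chamber of $R$ in $\rr\cap\p$. Let $\lambda_R$ and $\iota_R$ be the corresponding Jordan projection and opposition involution. Note that $\iota_R=-\mathrm{id}$ on $\z$. Let $\mathcal{L}$ be the limit cone of $\sigma(\Gamma)$ in $R$. By Theorem \ref{cone},
$$C_\Gamma=\ell(\mathcal{L}\cap\bb^+_{\rr'})$$
is a closed convex cone.

Theorem \ref{sharp}, applied to the powers of $\gamma$, gives $\mathrm{dist}(\lambda(\gamma),\mu(H))\geq c\|\lambda(\gamma)\|$. The element $\lambda_R(\sigma(\gamma))$ is $K$-conjugate to $\lambda(\sigma(\gamma))=\lambda(\gamma)$. Hence no non-zero element of $\mathcal{L}$ is $K$-conjugate to an element of $\h\cap\p$. It follows that
$$C_\Gamma\cap C_H=\{0\}.$$
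The compact convex set $\{y\in C_\Gamma\ |\ \sum_iy_i=1\}$ can therefore be separated from the closed convex cone $C_H$. We get a linear form $\varphi(y)=\sum_i\varphi_iy_i$ which is positive on $C_\Gamma\setminus\{0\}$ and non-positive on $C_H$. (If $C_\Gamma=\{0\}$, take $\varphi=0$.) Since $\varphi(c_j)\le0$, there is an index $i(j)$ in the support of $\h_j$ with $\varphi_{i(j)}\le0$. These indices are distinct. Let $J$ be the set of them and let $I$ be its complement in $\{1,\dots,r\}$. By construction,
\begin{equation}\label{sep}
\text{if } y\in C_\Gamma \text{ and } y_i=0 \text{ for all } i\in I, \text{ then } y=0 .
\end{equation}

\noindent\textbf{Step 4.} Let $X_I$ be the symmetric space of $\bigoplus_{i\in I}\g_i$, and let $X'\subset X_I$ be the projection of $\bar X$. Let $\rr_0$ be the ideal of $\rr'$ killed by all $\pi_i$ with $i\in I$. Then $X'$ is the symmetric space of $\rr'/\rr_0$, and $\bar R$ acts on it. We show that $\bar\Gamma$ acts properly on $X'$.

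Let $\bar{\mathcal{L}}\subset\rr'\cap\p$ be the limit cone of $\bar\Gamma$. For $\gamma\in\Gamma$, the Jordan projection $Z$ of its image in $\bar R$ is the $\rr'$-component of $\lambda_R(\sigma(\gamma))$. Since $\mathcal{L}$ is convex,
$$Z+\iota_RZ=\lambda_R(\sigma(\gamma))+\lambda_R(\sigma(\gamma^{-1}))\in\mathcal{L}\cap\bb^+_{\rr'} .$$
By continuity, $Z+\iota_RZ\in\mathcal{L}\cap\bb^+_{\rr'}$ for every $Z\in\bar{\mathcal{L}}$.

Suppose that infinitely many elements of the discrete group $\bar\Gamma$ move the base point of $X'$ by a bounded amount. Their normalized Cartan projections accumulate at a unit vector $Z\in\rr_0$, and $Z\in\bar{\mathcal{L}}$ by Theorem \ref{cone}. The vector $Z+\iota_RZ$ lies in $\rr_0$ too. It is non-zero, because a Weyl chamber of a semisimple algebra contains no line. Its image under $\ell$ contradicts (\ref{sep}).

\noindent\textbf{Step 5.} The group $\bar\Gamma$ acts properly on the contractible manifold $X'$, and $H_d(\bar\Gamma;\R)\neq0$. Hence $d\le\dim X'$, and in case of equality the action is cocompact. On the other hand,
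$$\dim X'\le\dim X_I=d(\g)-\sum_jd(\g_{i(j)})\le d(\g)-\sum_jd(\h_j)=d .$$
So equality holds throughout. Consequently $\pi_{i(j)}(\h_j)=\g_{i(j)}$ for all $j$, we have $X'=X_I$, and $\bar\Gamma$ acts properly and cocompactly on $X_I$.

The equality $X'=X_I$ gives $\pi_i(\rr')=\g_i$ for $i\in I$. The solvable radical of the Lie algebra of $Q$ then projects to a solvable ideal of $\g_i$, that is, to zero. So the action of $\Gamma\subset G$ on $X_I$ factors through the action of $\bar\Gamma$ just considered.

It remains to show that $\Delta$ is trivial. After passing to a subgroup of finite index in $\Gamma$, we may assume that $\bar\Gamma$ is torsion-free. It is then a Poincar\'e duality group of dimension $d$. The torsion-free polycyclic group $\Delta$ is a Poincar\'e duality group whose dimension is its Hirsch length $h$. So $\Gamma$ is a Poincar\'e duality group of dimension $d+h$ \cite{jw}. By Theorem \ref{volume}, $h=0$, and $\Delta$ is trivial. Thus $\Gamma$ acts properly and cocompactly on $X_I$. The same is true on $G/N$, because the map $G/N\to X_I$ is a fibration with compact fibers.
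\end{proof}

\section{New examples}

By Theorem \ref{main}, when the non-compact simple factors of $G$ have a-hyperbolic rank one, it is enough to know the center of $\h$ and the isomorphism types and supports of its simple ideals. Some of the spaces excluded in this way were excluded before. For instance, the criterion of \cite{kob2} applies if $H$ lies in a reductive subgroup $H'$ of the same real rank with $d(\h')>d(\h)$. In the examples below, groups are given up to local isomorphism and $H$ projects non-trivially to every factor.

\begin{example}\label{ex1}
The space
$$\big(SU(3,1)\times Sp(2,1)\big)/SU(2,1),$$
defined by the two standard embeddings, has no compact Clifford-Klein form. The obstruction of \cite{kmt} vanishes for it. Indeed, as a module over $H\cap K=S(U(2)\times U(1))$, the space $\p/(\h\cap\p)$ is the sum of $\mathfrak{sp}(2,1)\cap\p$ and of a character which extends to $S(U(3)\times U(1))$. So this module extends to $K$, and the normal bundle of $K/(H\cap K)$ is trivial.
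\end{example}

\begin{example}
The following spaces have no compact Clifford-Klein forms, for any choice of the embeddings:
$$\big(Sp(n,1)\times F_4^{\mathrm{II}}\big)/Sp(2,1),\quad n\geq3;$$
$$\big(SO(n,1)\times SL(3,\mathbb{C})\times SL(3,\mathbb{C})\big)/SL(2,\mathbb{C}),\quad n\geq4;$$
$$\big(SU(n,1)\times SL(3,\mathbb{C})\times E_6^{\mathrm{IV}}\big)/SU(2,1),\quad n\geq3.$$
\end{example}

Theorems \ref{center} and \ref{ideal} put no condition on the remaining factors of $G$. So a discontinuous group which mixes the factors of a product cannot help.

\begin{corollary}
Let $G'/H'$ and $G''/H''$ be homogeneous spaces of reductive type of connected semisimple linear groups. Assume that the non-compact simple factors of $G'$ have a-hyperbolic rank one. If $(G'\times G'')/(H'\times H'')$ has a compact Clifford-Klein form, then $G'/H'$ has a standard one.
\end{corollary}

\begin{proof}
Theorems \ref{center} and \ref{ideal}, applied to the product, show that $G'/H'$ satisfies the second condition of Theorem \ref{main}.
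\end{proof}

\section{$k$-Symmetric spaces}

Let $L$ be a connected simple Lie group with trivial center and let $k\geq2$. The diagonal of $L^k$ is the fixed subgroup of the cyclic permutation of the factors, so $L^k/\mathrm{diag}(L)$ is a $k$-symmetric space. Discontinuous groups for $3$-symmetric spaces of simple groups were studied in \cite{bt}. For the spaces $L^k/\mathrm{diag}(L)$, Theorem \ref{graph} takes the following form, in which the case $k=2$ is the known one.

\begin{corollary}
Assume that $L$ has a-hyperbolic rank one. Let $\Gamma\subset L^k$ be a torsion-free discrete subgroup acting properly and cocompactly on $L^k/\mathrm{diag}(L)$. Then, after a permutation of the factors,
$$\Gamma=\{(\gamma,\rho(\gamma))\ |\ \gamma\in\Gamma_0\},$$
where $\Gamma_0$ is a uniform lattice in $L^{k-1}$ and $\rho:\Gamma_0\to L$ is a homomorphism.
\end{corollary}

\begin{remark}
The corollary, and with it Theorem \ref{graph}, already fails in a-hyperbolic rank two. Let $L$ be the adjoint group of $\mathfrak{so}(2n,2)$, $n\geq2$, and let $k=2$. The product of torsion-free uniform lattices of the subgroups $SO_0(2n,1)$ and $SU(n,1)$ acts properly and cocompactly \cite{kob1}, and it is not a graph.
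\end{remark}

\end{document}
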